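\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Qch}{\mathbf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sech}{sech}

\title[Mahler measure and singular Bernoulli convolutions]
{Mahler measure, time reversal, and\\ singular Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 11R06, 60G50, 94A17}
\keywords{Bernoulli convolution, Garsia entropy, Mahler measure,
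Salem number, absolute continuity, Hausdorff dimension}

\begin{document}

\begin{abstract}
We show that an algebraic number $\beta\in(1,2)$ whose equal-weight
Bernoulli convolution is singular has Mahler measure
$M(\beta)<\min\{e,\sqrt2\,\beta\}$. As a consequence, the golden ratio is
the only totally real singular parameter. If $\beta$ is reciprocal and
close to $2$, singularity forces $M(\beta)\le\beta+(2-\beta)^{9/8}<2$, and
the threshold $2$ in the underlying entropy statement is optimal. In the
same range every reciprocal number, and so every Salem number of any
degree, gives Hausdorff dimension at least $1-(2-\beta)^{9/8}$. The
neighbouring multinacci numbers lose dimension of order $2-\beta$. The
proofs average exact overlaps into real polynomials of small norm, and
play the reversal symmetry of these overlaps against an irreversible
Markov chain. No machine computation is needed.
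\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Fix $\beta\in(1,2)$ and let $\varepsilon_0,\varepsilon_1,\ldots$ be
independent fair signs. The Bernoulli convolution $\nu_{\beta^{-1}}$ is the
law of $\sum_{j\ge0}\varepsilon_j\beta^{-j}$. It is either absolutely
continuous or singular, and the problem going back to
Erd\H{o}s~\cite{Erdos} is to find the singular parameters. The Garsia
entropy~\cite{Garsia} is
\[
 h(\beta)=\lim_{N\to\infty}\frac{H_N}{N},\qquad
 H_N=H(X_N),\qquad X_N=\sum_{j=0}^{N-1}\varepsilon_j\beta^{-j},
\]
where $H$ is Shannon entropy with natural logarithms.

For algebraic $\beta$, two theorems relate the problem to a comparison of
$h(\beta)$ with $\log\beta$. By Hochman~\cite{Hochman} (see also
\cite[Section~3.4]{BV}),
\begin{equation}\label{eq:hochman}
 \dimH\nu_{\beta^{-1}}=\min\{1,h(\beta)/\log\beta\}.
\end{equation}
By \cite[Theorem~A]{CFMZac}, if $\beta$ is not a Salem number, then
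\begin{equation}\label{eq:criterion}
 \nu_{\beta^{-1}}\text{ is absolutely continuous}
 \quad\Longleftrightarrow\quad h(\beta)>\log\beta.
\end{equation}
Section~1.4 of that preprint records related proofs by Kittle and Kogler,
by Cohen, and by Hokanson. What remains is an arithmetic question: which
algebraic numbers satisfy $h(\beta)\le\log\beta$?

Let $M(\beta)$ be the Mahler measure of $\beta$. For an algebraic integer
it is the product of the moduli of the conjugates outside the unit circle.
Thus $M(\beta)=\beta$ exactly for Pisot and Salem numbers, and these satisfy
the inequality because $h(\beta)\le\log M(\beta)$~\cite{BV}. The inequality
is strict for Pisot numbers~\cite{Garsia}. Cheng, Fang, Ma, and
Zhang~\cite{CFMZ,CFMZrig} showed that it is strict for quartic Salem
numbers. The preprint~\cite{OpenAI} proves singularity for those numbers and
for a non-Pisot root of a polynomial of degree $31$.

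In the other direction, Breuillard and Varj\'u~\cite{BV} proved
$h(\beta)\ge c\log\min\{2,M(\beta)\}$, where numerically $c=0.44$. As noted
in \cite[Section~3.1]{VarjuSurvey}, exceptional parameters below $2^{0.44}$
are therefore close to being Pisot or Salem. Varj\'u~\cite{Varju} bounded
$M(\beta)$ whenever $h(\beta)$ stays away from $\log2$, and further
conjugates are used for numerical entropy bounds in~\cite{HKPS}. The bound
from~\cite{Varju} degenerates as $\beta\to2$, since the entropy surplus
$\log2-\log\beta$ then tends to zero. Our first theorem holds on the whole
interval.

\begin{theorem}\label{thm:uniform}
If $\beta\in(1,2)$ is algebraic and $h(\beta)\le\log\beta$, then
\[
 M(\beta)<\min\{e,\sqrt2\,\beta\}.
\]
\end{theorem}

Pisot numbers accumulate at $2$, so $e=2.718\ldots$ cannot be replaced by a
constant below $2$. The second theorem reaches this limit for
\emph{reciprocal} numbers near $2$, that is, for numbers which are Galois
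conjugate to their inverses. This class contains all Salem numbers.

\begin{theorem}\label{thm:reciprocal}
There is $\delta_0>0$ such that every reciprocal algebraic number
$\beta\in(2-\delta_0,2)$ has the following properties.
\begin{enumerate}
\item[(i)] $\dimH\nu_{\beta^{-1}}\ge1-(2-\beta)^{9/8}$.
\item[(ii)] If $h(\beta)\le\log\beta$, then
$M(\beta)\le\beta+(2-\beta)^{9/8}<2$.
\end{enumerate}
\end{theorem}

For arbitrary parameters one knows $1-\dimH\nu_{\beta^{-1}}=O(2-\beta)$
\cite[Proposition~6.1]{FengFeng}, and this order cannot be improved.
Indeed, let $\beta^k=\beta^{k-1}+\dots+1$, so that $2-\beta\sim2^{-k}$. The
words $10^k$ and $01^k$ have the same value, whence
$H(\varepsilon_0\mid X_N)\ge2^{-k}\log2$ for $N>k$. By \eqref{eq:increment}
below,
\[
 \log\beta-h(\beta)\ge\bigl(\log2-\tfrac12+o(1)\bigr)(2-\beta).
\]
Each of these multinacci numbers is a limit of Salem numbers~\cite{Salem}.
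Part~(i) says that those Salem numbers keep only a vanishing proportion of
the dimension drop, although their measures imitate the multinacci measure
down to arbitrarily small scales. Part~(i) also covers the Salem roots of
$X^k-X^{k-1}-\dots-X+1$ for large $k$, whose multifractal spectra are
nontrivial by Feng~\cite{Feng}.

Combining the theorems with \eqref{eq:criterion} gives arithmetic conditions
for absolute continuity.

\begin{corollary}\label{cor:ac}
Let $\beta\in(1,2)$ be algebraic. Then $\nu_{\beta^{-1}}$ is absolutely
continuous in each of the following cases:
\begin{enumerate}
\item[(a)] $M(\beta)\ge\min\{e,\sqrt2\,\beta\}$;
\item[(b)] $\beta$ is reciprocal, $\beta>2-\delta_0$, and $M(\beta)\ge2$;
\item[(c)] $\beta$ is totally real and $\beta\ne(1+\sqrt5)/2$.
\end{enumerate}
\end{corollary}

For example, (a) applies as soon as $\beta$ has a second conjugate of
modulus at least $\sqrt2$, or a nonreal conjugate of modulus at least
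$2^{1/4}$. The criterion \eqref{eq:criterion} is needed only for statements
about absolute continuity, and \eqref{eq:hochman} only to state
Theorem~\ref{thm:reciprocal}(i) in terms of dimension.

These results fall short of a full classification. In particular, we do not
decide whether $h(\beta)=\log\beta$ for any Salem number of degree at least
six.

\subsection{Averaging, reversal, and the proof}

An exact overlap is a polynomial with coefficients $0,\pm1$ that vanishes at
all conjugates of $\beta^{-1}$. An average of such polynomials has the same
zeros. If overlaps are frequent, then some average has constant term one and
small Euclidean norm, and Jensen's formula bounds $M(\beta)$. Near $2$ the
norm is large, because every overlap begins with a long run of equal
coefficients. However, the probability of that run accounts for nearly all
of the available relative entropy, and multiplication by $1-z$ removes it.
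This proves Theorem~\ref{thm:uniform}.

For Theorem~\ref{thm:reciprocal}, put $\delta=2-\beta$. We sample two binary
words of equal value and compare their law with an explicit Markov chain.
Let $\sigma$ be the relative entropy per step, and let $q$ be the proportion
of time during which the two tails differ by at most about $\delta/2$. For
reciprocal $\beta$ the pair of words can be read backwards without changing
its law, while the chain is far from having this symmetry. Reversing short
patterns, and then long runs, we obtain
\[
 \sigma+\log\beta-h(\beta)\le\tfrac12\delta q+O(\delta^{8/7}),
 \qquad
 \tfrac12\delta q\le0.9\,\sigma+O(\delta^{8/7}).
\]
This gives (i). If $h(\beta)\le\log\beta$, it also shows that $\sigma$ and
$q$ are small. A suitable average of overlaps is then very close to $1-2z$,
which gives (ii).

The walk of differences between two expansions is a standard tool; see, for
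instance,~\cite{AFKP}. Our form of Jensen's bound is a weighted version of
Landau's inequality. Hellinger affinities of finite Bernoulli convolutions
also appear, for another purpose, in~\cite{CFMZrig}.

Section~\ref{sec:average} proves Theorem~\ref{thm:uniform} and treats
totally real numbers. Section~\ref{sec:pair} introduces the pair of words
and the chain. Section~\ref{sec:reversal} contains the reversal estimates,
and Section~\ref{sec:conjugates} finishes the proofs. We write throughout
\[
 \lambda=\beta^{-1},\qquad \delta=2-\beta,\qquad R=\frac1{\beta-1},\qquad
 \theta=\log\frac2\beta\ge\frac\delta2,
\]
and abbreviate $h=h(\beta)$, $M=M(\beta)$. Relative entropy is denoted by
$\KL$.

\section{Averaged overlaps and the Mahler measure}\label{sec:average}

For a power series $G$, let $\|G\|$ be the $\ell^2$ norm of its
coefficients. This is also its $L^2$ norm on the unit circle.

\begin{lemma}\label{lem:jensen}
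Let $\beta$ be an algebraic unit. Let $F$ be a real polynomial with $F(0)=1$
which vanishes at every conjugate of $\lambda$, and put $E=F-(1-\beta z)$.
Then
\[
 M\le\|F\|,\qquad
 M^2\le\beta^2+\Bigl\|\frac{E}{1-\lambda z}\Bigr\|^2.
\]
\end{lemma}

\begin{proof}
Let $G$ be $F$ or $F/(1-\lambda z)$. Then $G(0)=1$, and $G(1/\alpha)=0$ for
each conjugate $\alpha$ of $\beta$ with $|\alpha|>1$. Jensen's formula gives
$M\le\exp\int\log|G|\le\|G\|$, the integral being the mean over the circle.

Since $E$ vanishes at $0$ and $\lambda$, we have $E=z(1-\beta z)E_1$ for a
polynomial $E_1$. On the circle, $|1-\beta z|=\beta|1-\lambda z|$. Hence
\[
 \Bigl\|\frac F{1-\lambda z}\Bigr\|^2=\beta^2\|1+zE_1\|^2
 =\beta^2+\beta^2\|E_1\|^2
 =\beta^2+\Bigl\|\frac{E}{1-\lambda z}\Bigr\|^2.\qedhere
\]
\end{proof}

For $|m|\le1$ put
\[
 \Psi(m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}.
\]
A random sign with mean $m$ has entropy $\log2-\Psi(m)$. We use the
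well-known bound
\begin{equation}\label{eq:binary}
 \log2-\Psi(m)\le\sqrt{1-m^2}\,\log2.
\end{equation}
To check it, expand the right side minus the left side in powers of $m^2$.
The constant term is zero, the coefficient of $m^2$ is positive, all later
coefficients are negative, and the coefficients sum to zero.

\begin{lemma}\label{lem:average}
Suppose that $h\le\log\beta$. Then $\beta$ is an algebraic unit. For every
$\eta>0$ there is a polynomial $F=1-\sum_{j\ge1}m_jz^j$, with
$m_j\in[-1,1]$, which vanishes at every conjugate of $\lambda$ and satisfies
\begin{equation}\label{eq:budget}
 \sum_{j\ge1}\Psi(m_j)\le\log\frac{\log2}{\theta}+\eta.
\end{equation}
\end{lemma}

\begin{proof}
As $h<\log2$, two different sign words have the same value. So $\beta$ is a
root of a nonzero polynomial with coefficients $0,\pm1$, and is a unit.

Expanding $H(\varepsilon_0,X_N)$ in two ways gives
\begin{equation}\label{eq:increment}
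 H_N-H_{N-1}=\log2-H(\varepsilon_0\mid X_N).
\end{equation}
We can therefore choose $N$ with
$H(\varepsilon_0\mid X_N)\ge\theta e^{-\eta}$. Put
\[
 p_\pm(x)=\Prob(X_N=x\mid\varepsilon_0=\pm1),\qquad
 A=\sum_x\sqrt{p_+(x)p_-(x)}.
\]
Applying \eqref{eq:binary} at each atom gives
$H(\varepsilon_0\mid X_N)\le A\log2$.

Let $\mu_0$ be the uniform law on sign words of length $N$ with
$\varepsilon_0=1$. Let $\mu$ be the probability law with density
$A^{-1}\sqrt{p_-(X_N)/p_+(X_N)}$ with respect to $\mu_0$. Under $\mu$, the
sum $X_N$ has law $A^{-1}\sqrt{p_+p_-}$. This law is symmetric about zero,
because $p_-(x)=p_+(-x)$. The odd functions $x$ and $\log(p_-/p_+)$ thus
have mean zero, so
\[
 \E_\mu X_N=0,\qquad
 \KL(\mu\|\mu_0)=-\log A\le\log\frac{\log2}\theta+\eta.
\]
By the same symmetry, the image of $X_N$ under any embedding of
$\mathbb Q(\beta)$ has mean zero. Hence $F=\sum_j(\E_\mu\varepsilon_j)z^j$
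vanishes at every conjugate of $\lambda$. Finally, subadditivity of entropy
gives $\sum_{j\ge1}\Psi(m_j)\le\KL(\mu\|\mu_0)$.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $F$ from Lemma~\ref{lem:average}. Since $\Psi(m)\ge m^2/2$, the first
inequality of Lemma~\ref{lem:jensen} gives, as $\eta\to0$,
\begin{equation}\label{eq:Gamma}
 M^2\le\Gamma(\beta):=1+2\log\frac{\log2}{\log(2/\beta)}.
\end{equation}
The function $\Gamma$ is increasing, and on consecutive intervals
$[b_0,b_1]$ we have the following bounds.
\[
 \begin{array}{c|cccccc}
 b_0&1&1.3&1.6&1.8&1.9&1.93\\
 b_1&1.3&1.6&1.8&1.9&1.93&1.94\\ \hline
 \Gamma(b_1)<&1.96&3.28&4.78&6.22&6.95&7.26\\
 2b_0^2\ge&2&3.38&5.12&6.48&7.22&7.44
 \end{array}
\]
As $e^2>7.389$, the theorem holds for $\beta\le1.94$.

Now let $1.94\le\beta<2$. Put
\[
 y=\frac1{R-1}=\frac{\beta-1}\delta,\qquad t_j=\tanh(y\lambda^j),\qquad
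 v(z)=\sum_{j\ge1}(m_j-t_j)z^j.
\]
Since $\Psi''\ge1$ and the Legendre transform of $\Psi$ is $\log\cosh$,
\[
 \Psi(m)\ge xm-\log\cosh x+\tfrac12(m-\tanh x)^2.
\]
Sum this with $m=m_j$ and $x=y\lambda^j$. As $\sum_jm_j\lambda^j=1$, we get
\[
 \sum_{j\ge1}\Psi(m_j)\ge y-\sum_{j\ge1}\log\cosh(y\lambda^j)
 +\tfrac12\|v\|^2.
\]
The function $x-\log\cosh x$ is increasing, $\sum_{j\ge1}\lambda^j=R$, and
$\prod_{j\ge1}\cosh(y2^{-j})=(\sinh y)/y$. Therefore
\begin{align*}
 y-\sum_{j\ge1}\log\cosh(y\lambda^j)
 &=-1+\sum_{j\ge1}\bigl(y\lambda^j-\log\cosh(y\lambda^j)\bigr)\\
 &\ge-1+y-\log\frac{\sinh y}y\ge\log(2y)-1.
\end{align*}
With \eqref{eq:budget} and $2y\theta\ge\beta-1$, this yields
\begin{equation}\label{eq:v}
 \|v\|^2\le2\Xi+2\eta,\qquad \Xi=1+\log\frac{\log2}{\beta-1}.
\end{equation}

Next write
\[
 (1-z)F=1-\beta z+\rho(z)-(1-z)v(z),
\]
where $\rho$ has coefficients $\rho_1=1-t_1-\delta$ and $\rho_j=t_{j-1}-t_j$
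for $j\ge2$. We have $0\le1-t_1\le2e^{-0.94/\delta}\le\delta$, so
$|\rho_1|\le\delta$. For $j\ge2$, the number $\rho_j$ is the integral of
$\sech^2x$ over $[y\lambda^j,y\lambda^{j-1}]$. By Cauchy--Schwarz,
\begin{equation}\label{eq:rho}
 \|\rho\|^2\le\delta^2+\log\beta\int_0^\infty x\sech^4x\,dx
 \le\delta^2+0.2955\log\beta,
\end{equation}
since the integral equals $\frac23\log2-\frac16$.

On the unit circle, $|1-\lambda z|^2=(1-\lambda)^2+\lambda|1-z|^2$. Another
use of Cauchy--Schwarz gives
\[
 \frac{|\rho-(1-z)v|^2}{|1-\lambda z|^2}
 \le\frac{|\rho|^2}{(1-\lambda)^2}+\beta|v|^2.
\]
Apply Lemma~\ref{lem:jensen} to $(1-z)F$, insert \eqref{eq:v} and
\eqref{eq:rho}, and let $\eta\to0$. We obtain
\[
 M^2\le(\beta^2+2\beta\Xi)
 +\frac{\beta^2(\delta^2+0.2955\log\beta)}{(\beta-1)^2}.
\]
On $[1.94,2]$ the first term is increasing and is less than $6.534$ at $2$.
The second is decreasing and is less than $0.85$ at $1.94$. Hence
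$M^2<7.384<e^2$. Moreover $\Xi<0.696$ on this interval, so
\[
 \frac{M^2}{\beta^2}<1+\frac{1.392}{1.94}+\frac{0.85}{1.94^2}<2.\qedhere
\]
\end{proof}

\subsection{Totally real parameters}

\begin{proposition}\label{prop:real}
If $\beta\in(1,2)$ is totally real and $h\le\log\beta$, then
$\beta=(1+\sqrt5)/2$.
\end{proposition}

\begin{proof}
The number $\beta$ is a unit. Let $\alpha_1=\beta,\alpha_2,\ldots$ be its
conjugates, and put
\[
 x_i=\bigl|\log|\alpha_i|\bigr|,\qquad
 u_i=|\alpha_i-\alpha_i^{-1}|=2\sinh x_i.
\]
The product of the $u_i$ is a positive integer, and $u_1<1.5$. Suppose that
$k$ further conjugates lie outside $[-1,1]$ and $l\ge1$ lie inside. By
Theorem~\ref{thm:uniform}, the $x_i$ in these two groups have sums less than
$\log\sqrt2$ and $1$, respectively.

Since $\log\sinh$ is concave, the first group contributes less than $0.7072$
to $\prod u_i$ if $k=1$, and less than $0.122$ if $k\ge2$. The second
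contributes less than $2.36$, $1.09$, or $0.32$ according as $l=1$, $l=2$,
or $l\ge3$. If $(k,l)=(0,2)$, then $M<2$ and the second group contributes
less than $1/2$. So $(k,l)$ is $(0,1)$, $(1,2)$, or $(1,1)$. In the first
case $\beta$ is a quadratic unit in $(1,2)$, hence the golden ratio.

Suppose that $(k,l)=(1,2)$, with $x_3\ge x_4$ belonging to the inner
conjugates. Then
\[
 0.9426<u_3u_4=2\cosh(x_3+x_4)-2\cosh(x_3-x_4).
\]
As $x_3+x_4<1$, this gives $x_3-x_4<0.38$. It follows that $u_3<1.5$ and
$0.628<u_4<1.05$. Thus
$\prod_i|u_i^2-1|<1.25\cdot1\cdot1.25\cdot0.61<1$. This is impossible for
the norm of the nonzero algebraic integer $(\beta-\beta^{-1})^2-1$.

Suppose finally that the minimal polynomial $P$ has roots $\beta,\alpha,w$,
where $1<|\alpha|<\sqrt2$ and $e^{-1}<|w|<\lambda$. If $\alpha>0$, then
$|P(1)|<0.415\cdot2<1$. If $\alpha,w<0$, then
$|P(-1)|<3\cdot0.415\cdot0.633<1$. Hence $\alpha<0<w$, and so $P(0)=1$,
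$-2<P(1)<0$, and $0<P(-1)<2$. This forces $P=X^3-X^2-2X+1$ and
$\beta=2\cos(\pi/7)$. Here $M^2>5$ and $\Gamma(\beta)<4.8$, contrary to
\eqref{eq:Gamma}.
\end{proof}

\section{A pair of words and a comparison chain}\label{sec:pair}

From now on $\beta$ is reciprocal and $\delta$ is smaller than a suitable
absolute constant. The letter $C$ and all implied constants are absolute.
Put $n=\lceil\log_2(1/\delta)\rceil$. Then $\beta^k=2^k(1+O(n\delta))$ for
$k\le4n$.

\subsection{The chain}

Let $I=[0,R]$. To a binary word $u$ of length $k$ attach the interval
$J_u=\sum_{i=1}^ku_i\lambda^i+\lambda^kI$. The intervals of a given level
have union $I$. The first two overlap in
\[
 \Omega=J_0\cap J_1=[\lambda,\lambda R],\qquad
 |\Omega|=\lambda(R-1)=\tfrac12\delta+O(\delta^2).
\]
For real $D$ put
\[
 I_D=I\cap(I+D),\qquad \varphi(D)=|I_D|=\max\{R-|D|,0\}.
\]
A \emph{state} is a number $D\in(-R,R)$. It is \emph{small} if
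$|D|\le|\Omega|$.

From the state $D$, the chain emits a pair $(a,a')\in\{0,1\}^2$ and moves to
$\beta D-(a-a')$, with probability
\[
 \frac{\varphi(\beta D-a+a')}{\beta\varphi(D)Z(D)}.
\]
Here $Z(D)$ is the normalizing factor. We call $a-a'$ the
\emph{difference}, and write $\Qch_D$ for the law of the chain started at
$D$.

Since $\lambda\varphi(\beta D-a+a')=|J_a\cap(J_{a'}+D)|$, we have
\[
 Z(D)=\frac1{\varphi(D)}\int_{I_D}(1+\one_\Omega(x))(1+\one_\Omega(x-D))\,dx.
\]
Put $g(D)=|\Omega\cap I_D|/\varphi(D)$. This vanishes unless
$|D|\le\lambda R$, and in that case $\varphi(D)\ge\lambda$. So
$g\le2|\Omega|$. The reflection $x\mapsto R+D-x$ preserves $I_D$ and
exchanges $\Omega$ with $\Omega+D$. These two intervals meet only if $D$ is
small, and then $\varphi(D)\ge1$. Therefore
\begin{equation}\label{eq:Z}
 1\le Z(D)\le1+2g(D)+|\Omega|\one_{\{D\text{ small}\}}\le1+C\delta.
\end{equation}

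The letter $s$ will denote a sign. Since $R+1=\beta R$, a step with
difference $s$ multiplies $R-sD$ by $\beta$. If $sD>\lambda R$, no other
difference leads to a state, and we say that the step is \emph{forced}.

The \emph{greedy word} of length $k$ of a point $x\in I$ is the
lexicographically largest $u$ of that length with $x\in J_u$.

\begin{lemma}\label{lem:chain}
Let $D$ be a state and let $k\le4n$.
\begin{enumerate}
\item[(i)] Let $w\in\{0,\pm1\}^k$ have $z$ zero entries, and put
$D_w=\beta^kD-\sum_iw_i\beta^{k-i}$. The first $k$ differences form $w$ with
probability
\[
 \Qch_D(w)=(1+O(n\delta))\,2^{z-k}\frac{\varphi(D_w)}{\varphi(D)}.
\]
\item[(ii)] The following three functions of $u\in\{0,1\}^k$ are within
$O(n\delta)$ of each other in $\ell^1$: the $\Qch_D$-law of the first $k$
digits $a$; the function $L(u)=|J_u\cap I_D|/\varphi(D)$; and the law of the
greedy word of a uniform point of $I_D$. The same holds for the digits $a'$,
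with $I_{-D}$ in place of $I_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path that leaves $(-R,R)$ never returns. So, for words $u,u'$ with
$u-u'=w$, the transition probabilities telescope, and \eqref{eq:Z} gives
\[
 \Qch_D(u,u')=(1+O(n\delta))\frac{\varphi(D_w)}{\beta^k\varphi(D)}
 =(1+O(n\delta))\frac{|J_u\cap(J_{u'}+D)|}{\varphi(D)}.
\]
There are $2^z$ such pairs, which proves (i). The greedy probability of $u$
is at most $L(u)$. Summing the last display over $u'$ shows that
$L(u)\le(1+Cn\delta)\Qch_D(u)$. Since the greedy law and $\Qch_D$ both have
mass one, (ii) follows. Exchanging $a$ and $a'$ replaces $D$ by $-D$.
\end{proof}

\subsection{The pair of words}

Fix $N\ge\delta^{-10}$ with $|H_N/N-h|\le\delta^{10}$. Choose $a$ uniformly
in $\{0,1\}^N$. Then choose $a'$ uniformly among the words with
$\sum_ja'_j\lambda^j=\sum_ja_j\lambda^j$. Let $\Prob$ be the law of
$(a,a')$. It is symmetric in the two words, and
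\[
 H(a,a')=2N\log2-H_N.
\]
It is also \emph{invariant under reversal of both words}. Indeed, $\lambda$
and $\beta$ are conjugate, so two words have equal value exactly when their
reversals do. This is our only use of reciprocity.

Put
\[
 d_j=a_j-a_j',\qquad D_t=\sum_{j=t+1}^Nd_j\lambda^{j-t}.
\]
Each $D_t$ is a state, $D_0=D_N=0$, and $D_{t+1}=\beta D_t-d_{t+1}$. Thus
$D_t$ is measurable with respect to the $\sigma$-algebra $\F_t$ generated by
the first $t$ pairs of digits. Write
\[
 \av{Y_t}=\frac1N\sum_{t=0}^{N-1}\E Y_t,\qquad
 q=\av{\one_{\{D_t\text{ small}\}}},\qquad
 \sigma=\frac1N\KL(\Prob\|\Qch_0),
\]
where the chain is run for $N$ steps. The last $4n$ times contribute
$O(n/N)$ to a bounded average. This is smaller than all error terms below,
and we shall not mention it again.

As $D_0=D_N$, the $\Qch_0$-probability of the sampled path is
$\beta^{-N}\prod_{t<N}Z(D_t)^{-1}$. Hence
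\begin{equation}\label{eq:identity}
 \sigma+\log\beta-\frac{H_N}N=\av{\log Z(D_t)}-2\theta.
\end{equation}
Since $H_N\le N\log2$, it follows from \eqref{eq:Z} that
$\sigma\le C\delta$.

Let $U_t$ be the relative entropy, with respect to $\Qch_{D_t}$, of the
conditional law of the next $\min\{4n,N-t\}$ pairs given $\F_t$. The chain
rule gives
\begin{equation}\label{eq:U}
 \av{U_t}\le4n\sigma,\qquad \av{\sqrt{U_t}}\le C\sqrt{n\delta}.
\end{equation}
By Pinsker's inequality, any event $\mathcal E$ determined by these pairs
satisfies
\begin{equation}\label{eq:pinsker}
 |\Prob(\mathcal E\mid\F_t)-\Qch_{D_t}(\mathcal E)|\le\sqrt{U_t}.
\end{equation}
For events of probability about $\delta$ this is too weak. There we use the
variational inequality
\begin{equation}\label{eq:variational}
 \E_\mu f\le\KL(\mu\|\mu')+\log\E_{\mu'}e^f.
\end{equation}

\section{Time reversal and the entropy deficit}\label{sec:reversal}

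We now estimate the two terms on the right of \eqref{eq:Z}.

\subsection{Short patterns}

For a word $w$ over $\{0,\pm1\}$, let $\pi(w)$ be the expected number of
occurrences of $w$ in $d_1\cdots d_N$, divided by $N$. It is unchanged when
$w$ is reversed or negated. Put
\[
 p_j=\sum_{s=\pm1}\pi(s,0^j),\qquad A_j=\sum_{s=\pm1}\pi(-s,s,0^j).
\]

\begin{lemma}\label{lem:zeros}
For $0\le j\le n/4$,
\[
 p_{j+1}=2A_j+O(\sqrt{n\delta}),\qquad p_j\le(2/3)^j+C\sqrt{n\delta}.
\]
\end{lemma}

\begin{proof}
Let $v$ be a word of length at most $n/4$. From a common state $D$, the
words $(0,s,v)$ and $(s,-s,v)$ lead to points at distance
$\delta\beta^{|v|}\le C\delta^{3/4}$. Both words have $\Qch_D$-probability
zero unless $|D|\le\lambda R$, and then $\varphi(D)\ge\lambda$. By
Lemma~\ref{lem:chain}(i),
\[
 \Qch_D(0,s,v)=2\Qch_D(s,-s,v)+O(\delta^{3/4}).
\]
With \eqref{eq:U} and \eqref{eq:pinsker} we obtain, for any word $u$,
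\begin{equation}\label{eq:move}
 \pi(u,0,s,v)=2\pi(u,s,-s,v)+O(\sqrt{n\delta}).
\end{equation}

Take $u=0^j$ and $v$ empty, and reverse both sides. This gives the first
assertion. Taking instead $u$ empty and $v=0^j$ gives
$\sum_s\pi(0,s,0^j)=2A_j+O(\sqrt{n\delta})$. Sorting the occurrences of
$(s,0^j)$ by the preceding difference, we find
\[
 p_j\ge A_j+\sum_s\pi(0,s,0^j)\ge\tfrac32p_{j+1}-C\sqrt{n\delta}.
\]
The second assertion follows by iteration from $p_0\le1$.
\end{proof}

Put
\[
 r=\lfloor n/4\rfloor,\qquad
 B=\bigl\{D:\bigl||D|-\tfrac12\bigr|\le2^{1-r}\bigr\}.
\]

\begin{lemma}\label{lem:g}
We have $\av{\one_B(D_t)}\le C\delta^{1/7}$ and
$\av{g(D_t)}\le\frac12\delta+C\delta^{8/7}$.
\end{lemma}

\begin{proof}
Let $D\in B$ have sign $s$, and let $w=(s,0^{r-5})$. Then $|D_w|\le1/4$ and
$\varphi(D)\le0.6$, so $\Qch_D(w)\ge1/2$ by Lemma~\ref{lem:chain}(i).
Consequently
\[
 \av{\one_B(D_t)}\le2p_{r-5}+C\sqrt{n\delta}\le C\delta^{1/7},
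\]
by Lemma~\ref{lem:zeros} and the inequality $\frac14\log_2\frac32>\frac17$.

If $|D|>\frac12+2^{1-r}$, then $g(D)=0$. If $|D|<\frac12-2^{1-r}$, then
$I_D$ contains $J_u$ for $u=10^{r-1}$. As $|J_u|\ge2^{-r}$,
Lemma~\ref{lem:chain}(ii) gives in this case
\[
 g(D)\le\frac{|\Omega|}{\varphi(D)}
 \le|\Omega|\,2^r\bigl(\Qch_D(a_1\cdots a_r=u)+Cn\delta\bigr).
\]
Under $\Prob$ the word $a$ is uniform, so $u$ occurs at each position with
probability exactly $2^{-r}$. Using \eqref{eq:U}, \eqref{eq:pinsker}, and
the bound $g\le2|\Omega|$ on $B$, we get
\[
 \av{g(D_t)}\le|\Omega|\bigl(1+C2^r\sqrt{n\delta}+2\av{\one_B(D_t)}\bigr)
 \le\tfrac12\delta+C\delta^{8/7}.\qedhere
\]
\end{proof}

\subsection{Long runs}

From a small state, the chain starts a long run of equal differences with
probability about $\delta$. Almost all long runs are preceded by the
opposite difference, so by reversal almost all are followed by it. The chain
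produces such an ending with probability at most about $1/3$. The next lemma
measures the cost of this discrepancy.

\begin{lemma}\label{lem:runs}
We have $\frac12\delta q\le0.9\,\sigma+C\delta^{8/7}$.
\end{lemma}

\begin{proof}
Let $m$ be the largest integer with $2(R-1)\beta^m<1$. A \emph{run} is a
maximal block of equal nonzero entries of $d$. It is \emph{long} if it has
at least $m$ entries. Along a run of $s$, the number $R-sD$ is multiplied by
$\beta$ at each step and stays below $2R$. So a long run starts from a state
with $\varphi(D)\le C_0\delta$, where $C_0$ is absolute. We enlarge $C_0$ so
that a nonzero difference from a state with $|D|\le R-1$ also leads to a
state with $\varphi\le C_0\delta$.

Call a time $t$ \emph{exceptional} if
\[
 |D_t|\le\tfrac23,\qquad \{D_{t-1},D_t\}\cap B\ne\varnothing,\qquad
 \varphi(D_{t+1})\le C_0\delta,
\]
and let $\mathcal X$ count these times. The first two conditions are
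$\F_t$-measurable. Given them, the third has $\Qch_{D_t}$-probability at
most $C\delta$. Apply \eqref{eq:variational} to each single step, with $f$
equal to $100$ times the indicator that the time is exceptional. Summing
with the chain rule and using Lemma~\ref{lem:g}, we obtain
\begin{equation}\label{eq:exceptional}
 \E\mathcal X/N\le\sigma/100+C\delta^{8/7}.
\end{equation}

A long run cannot begin the word, since $D_0=0$. If it is preceded by a
zero, then the state before that zero lies in $B$, and the corresponding
time is exceptional. Thus at most $\mathcal X$ long runs are not immediately
preceded by the opposite difference. Let $\mathcal X'$ count the long runs
that are not immediately followed by the opposite difference. By reversal,
\begin{equation}\label{eq:reversed}
 \E\mathcal X'\le\E\mathcal X.
\end{equation}

We next start a \emph{trial} at every time $t$ at which $D_t$ is small. If
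$d_{t+1}=0$, the trial ends at $t+1$ and does not fail. Otherwise put
$s=-d_{t+1}$, so that $R-sD_{t+1}\le2(R-1)$. The following differences are
forced to equal $s$ until the first time $T$ with $\tau:=sD_T\le\lambda R$.
There are at least $m$ of them, so they belong to a long run. Also
$\tau>R-1$, which implies $d_{T+1}\in\{0,s\}$. There are three cases.
\begin{enumerate}
\item If $d_{T+1}=0$, the trial ends at $T+1$ and fails.
\item If $d_{T+1}=s$ and $sD_{T+1}\ge-|\Omega|$, it ends at $T+1$ and fails.
\item If $d_{T+1}=s$ and $sD_{T+1}<-|\Omega|$, then $d_{T+2}\in\{0,-s\}$.
The trial ends at $T+2$, and it fails if $d_{T+2}=0$.
\end{enumerate}
No state strictly inside a trial is small, so distinct trials use disjoint
sets of steps. Let $\mathcal S$ count the trials started before time $N$,
and let $\mathcal Y$ count those that have failed by time $N$. Then
$\E\mathcal S=qN$.

The long run of a failed trial is counted by $\mathcal X'$, except possibly
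in case~(2) with $d_{T+2}\ne0$. In that situation $|D_{T+1}|\le R-1$ and
$D_T\in B$, so the time $T+1$ is exceptional. Distinct trials give distinct
runs and distinct times. By \eqref{eq:reversed},
\begin{equation}\label{eq:failures}
 \E\mathcal Y\le\E\mathcal X'+\E\mathcal X\le2\E\mathcal X.
\end{equation}

Now consider trials under the chain. From a small state $D$, a nonzero
difference has probability
\[
 \frac{2(R-1)}{\beta\varphi(D)Z(D)}=\delta+O(\delta^2).
\]
The trial then fails unless $(d_{T+1},d_{T+2})=(s,-s)$. Since
$0<\tau\le\frac12+O(\delta)$, Lemma~\ref{lem:chain}(i) bounds the
probability of this ending by
\[
 \frac{1-|4\tau-1|}{4(1-\tau)}+O(n\delta)\le\frac13+O(n\delta).
\]
So, given the past, each trial fails with probability at least
$(\frac23-O(n\delta))\delta$. Give a trial the weight $e^{0.6\delta}$,
divided by $20$ if it fails. Since $\frac{19}{20}\cdot\frac23>0.6$, its
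conditional mean weight is at most one. Run the chain until all trials
started before time $N$ have ended. The product of their weights has mean at
most one, and at most one of them ends after time $N$. Hence
\[
 \E_{\Qch_0}\exp\bigl(0.6\,\delta\mathcal S-\mathcal Y\log20\bigr)\le20.
\]
By \eqref{eq:variational}, \eqref{eq:exceptional}, \eqref{eq:failures}, and
$\log20<3$,
\[
 0.6\,\delta q\le\sigma+\frac{3\E\mathcal Y+3}N
 \le1.06\,\sigma+C\delta^{8/7}.
\]
The lemma follows on multiplying by $5/6$.
\end{proof}

\begin{proposition}\label{prop:deficit}
We have
\[
 \tfrac1{10}\sigma+\log\beta-h\le C\delta^{8/7}.
\]
If $h\le\log\beta$, then $\sigma\le C\delta^{8/7}$ and
$q\le C\delta^{1/7}$.
\end{proposition}

\begin{proof}
Combine \eqref{eq:Z}, \eqref{eq:identity}, Lemma~\ref{lem:g}, and
$2\theta\ge\delta$ to get
\[
 \sigma+\log\beta-h\le\tfrac12\delta q+C\delta^{8/7}.
\]
Lemma~\ref{lem:runs} now gives the first assertion, and hence the bound for
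$\sigma$. A second use of that lemma gives the bound for $q$.
\end{proof}

\section{The remaining conjugates}\label{sec:conjugates}

In the two lemmas of this section we assume $h\le\log\beta$. We write
$Y\lesssim Y'$ for $Y\le Cn^CY'$. By Proposition~\ref{prop:deficit} and
\eqref{eq:U},
\begin{equation}\label{eq:small}
 \av{U_t}\lesssim\delta^{8/7},\qquad q\le\tfrac12.
\end{equation}
We shall compare the continuations $(1,-1)$ and $(0,1)$ of a common past.
The first lemma shows that such a choice is often available. The second
shows that it has little influence on the distant future.

\begin{lemma}\label{lem:often}
We have $\pi(1,-1)\gtrsim1$.
\end{lemma}

\begin{proof}
If $D_t$ is not small, then one of the next $2n$ differences is nonzero,
because $\beta^{2n}|\Omega|>R$ and $D_N=0$. Hence
$p_0\ge(1-q)/(2n)\ge1/(4n)$. Since $a$ is uniform, a block of $n$ equal
nonzero differences begins at a given position with probability at most
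$2^{1-n}$. Every other nonzero entry is among the last $n$ entries of its
run. The expected number of runs is therefore at least $N/(5n^2)$.

Each run that does not end the word is followed by zero or by the opposite
difference. So $p_1+A_0\ge1/(5n^2)-1/N$. By Lemma~\ref{lem:zeros},
$p_1=2A_0+O(\sqrt{n\delta})$. Finally, $A_0=2\pi(1,-1)$.
\end{proof}

Define
\[
 V_t=\E\Bigl[\sum_{j=t+3n+3}^N
 \bigl(\E[d_j\mid\F_{t+2}]-\E[d_j\mid\F_t]\bigr)^2\Bigm|\F_t\Bigr].
\]

\begin{lemma}\label{lem:future}
We have $\av{V_t}\lesssim\delta^{8/7}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain}(ii) with $k=3n$. If $u$ has length $k-1$ and
$J_u$ contains no endpoint of $I_D$, then $L(u0)=L(u1)$. The remaining words
$u$ have total greedy probability $O(\lambda^k/\varphi(D))$. So under
$\Qch_D$ the $k$-th digit $a$ has mean
$\frac12+O(n\delta+\delta^3/\varphi(D))$. The same is true of $a'$.

If $\varphi(D_t)\le\delta^2$, then the next $2n-C$ steps are forced, and the
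corresponding digits of $a$ are all equal. This has probability
$O(\delta^2)$. Together with \eqref{eq:pinsker}, these facts give
\[
 \E\bigl[\E[d_j\mid\F_{j-3n}]^2\bigr]\lesssim\E U_{j-3n}+\delta^2
 \qquad(3n<j\le N).
\]
For fixed $j$, the martingale $t\mapsto\E[d_j\mid\F_t]$ starts at zero and
has orthogonal increments. Each increment before time $j-3n$ enters at most
two of the $V_t$, and later increments enter none. Thus $\sum_t\E V_t$ is at
most twice the sum over $j$ of the left side above. Now use
\eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocal}]
Proposition~\ref{prop:deficit} gives $h\ge\log\beta-C\delta^{8/7}$. Since
$8/7>9/8$, part~(i) follows from \eqref{eq:hochman} for small $\delta$.

For (ii), assume $h\le\log\beta$, so that $\beta$ is a unit. By
Lemma~\ref{lem:often}, the pairs consisting of a time $t$ and an atom of
$\F_t$ on which
\[
 \Prob(d_{t+1}=1,\ d_{t+2}=-1\mid\F_t)\ge\tfrac12\pi(1,-1)
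\]
have average measure at least $\frac12\pi(1,-1)\gtrsim1$. By
\eqref{eq:small}, Lemma~\ref{lem:future}, and Markov's inequality, one of
them also satisfies
\[
 t\le N-4n,\qquad U_t+V_t\lesssim\delta^{8/7}.
\]
Fix this time and this atom, and put $D=D_t$.

Let $\mathcal E_1$ be the part of the atom on which the next two pairs of
digits are $(1,0),(0,1)$. Let $\mathcal E_2$ be the part on which they are
$(0,0),(1,0)$. The differences are $(1,-1)$ and $(0,1)$, respectively, and
they lead to
\[
 D^{(1)}=\beta^2D-\beta+1,\qquad D^{(2)}=D^{(1)}-\delta.
\]
By \eqref{eq:pinsker}, the first continuation has $\Qch_D$-probability
$\gtrsim1$. In particular $\varphi(D)\ge\lambda$, and so
$\varphi(D^{(1)})\gtrsim1$. Then $\varphi(D^{(2)})\gtrsim1$, and the second
continuation also has $\Qch_D$-probability $\gtrsim1$. Using
\eqref{eq:pinsker} again, we conclude that
\begin{equation}\label{eq:both}
 \Prob(\mathcal E_i\mid\F_t)\gtrsim1\qquad(i=1,2).
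\end{equation}

Define
\[
 f_j=\E[d_j\mid\mathcal E_1]-\E[d_j\mid\mathcal E_2],\qquad
 F(z)=\sum_{j=t+1}^Nf_jz^{j-t-1}=1-2z+\cdots.
\]
Every sample of $\sum_jd_jz^j$ vanishes at all conjugates of $\lambda$, and
$f_j=0$ for $j\le t$. Hence $F$ vanishes at all these conjugates.

By \eqref{eq:both}, the terms with $j\ge t+3n+3$ satisfy
$\sum f_j^2\lesssim V_t\lesssim\delta^{8/7}$. It remains to estimate the
$3n$ terms with $t+3\le j\le t+3n+2$. By the chain rule and \eqref{eq:both},
the law of the corresponding pairs given $\mathcal E_i$ has relative entropy
$\lesssim\delta^{8/7}$ with respect to $\Qch_{D^{(i)}}$. Pinsker's
inequality and Lemma~\ref{lem:chain}(ii) show that the law of these digits
of $a$ is within $\lesssim\delta^{4/7}$, in total variation, of the greedy
law for $I_{D^{(i)}}$. The uniform laws on $I_{D^{(1)}}$ and $I_{D^{(2)}}$
are within $\lesssim\delta$ of each other. The same argument applies to
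$a'$. Therefore $|f_j|\lesssim\delta^{4/7}$ for these $j$.

We have shown that $\|F-(1-\beta z)\|^2\lesssim\delta^{8/7}$. By
Lemma~\ref{lem:jensen},
\[
 M^2\le\beta^2+Cn^C\delta^{8/7}.
\]
For small $\delta$ this gives $M\le\beta+\delta^{9/8}<2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ac}]
In the three cases, $h>\log\beta$ by Theorem~\ref{thm:uniform},
Theorem~\ref{thm:reciprocal}(ii), and Proposition~\ref{prop:real},
respectively. The number $\beta$ is not a Salem number: in (a) and (b) we
have $M>\beta$, and in (c) there is no nonreal conjugate. So
\eqref{eq:criterion} applies.
\end{proof}

\end{document}
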